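\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\normalfont(\alph*)}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Simply connected surfaces with $p_g=0$ that are not Mori dream]{Simply connected surfaces with $p_g=0$ and $K^2=1,2,3,4$ that are not Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

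\begin{abstract}
A smooth projective surface with $q=0$ is a Mori dream space if and only if its effective cone is polyhedral and all its nef divisors are semiample. Keum and Lee asked when these conditions hold on a minimal surface of general type with $p_g=0$. For each $K^2=1,2,3,4$, we construct a component of the moduli space whose very general member is simply connected and violates both conditions. The surfaces are $\Q$-Gorenstein smoothings of singular surfaces obtained from a single genus two pencil on a rational surface. We prove that the fiber class stays nef along the smoothing, while no multiple of it moves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Mori dream spaces, introduced by Hu and Keel \cite{HK}, are the varieties with finitely generated Cox ring. By \cite[Corollary~2.6]{AHL}, a smooth projective surface $S$ with $q(S)=0$ is a Mori dream space if and only if
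\begin{equation}\label{eq:MDS}
\text{its effective cone is polyhedral, and every nef divisor on $S$ is semiample.}
\end{equation}
Del Pezzo surfaces have both properties, and minimal surfaces of general type with $p_g=0$ have the same Hodge numbers as del Pezzo surfaces. Keum and Lee \cite[\S1]{KL} asked when such a surface has each of the two properties. They found Mori dream examples for every $2\le K^2\le 9$, and observed that no minimal example of the opposite kind was known.

Two kinds of examples have appeared since then. Cascini, Catanese, Chen and Keum \cite{CCCK} proved that fake quadrics of Shavel type are not Mori dream spaces. These have $K^2=8$, infinite fundamental group and Picard number two, so their closed cone of curves is polyhedral. Fallucca, Pignatelli and Polizzi \cite{FPP} proved that the Craighero--Gattazzo surface, a particular simply connected surface with $K^2=1$, has a non-polyhedral cone of curves.

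Simply connected surfaces of general type with $p_g=0$ were constructed by Barlow \cite{Bar} for $K^2=1$, by Lee and Park \cite{LP} for $K^2=2$, and by Park, Park and Shin \cite{PPS3,PPS4} for $K^2=3,4$. To our knowledge, neither condition in \eqref{eq:MDS} has been decided for any simply connected example with $K^2\ge 2$. In this paper we show that both conditions fail for each of the four values of $K^2$, and that they fail at the very general point of a whole component of the moduli space.

The criterion used in \cite{FPP} says that a fibered surface has a non-polyhedral cone of curves if the components of the fibers do not span the orthogonal complement of the fiber class. Earlier forms of it are in \cite{Rab} and \cite[\S2]{CLTU}. We use a version of this criterion which needs a fibration only on a degeneration of the surface. The main task is then to build suitable degenerations. We follow the method of Lee and Park \cite{LP}, but we start from a pencil of genus two in place of an elliptic pencil, and we contract only curves contained in its fibers. Rational blowdowns inside Lefschetz fibrations are familiar in four-manifold topology; see \cite{EG}. Line bundles are carried along the smoothing as in Manetti \cite{Man} and Cho--Lee \cite{CL}.

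\subsection*{Notations and Conventions}
We work over $\C$. A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subvarieties. The closed cone of curves of a surface $S$ is denoted by $\NE(S)$. Linear and numerical equivalence are written $\sim$ and $\equiv$. A curve and its proper transforms share the same name.

A chain $[b_1,\dots,b_r]$ is a chain of smooth rational curves with self-intersections $-b_1,\dots,-b_r$. A \emph{$T$-singularity} is either a Du Val singularity or a cyclic quotient singularity $\frac1{en^2}(1,ena-1)$ with $\gcd(n,a)=1$. The facts we use about their $\Q$-Gorenstein smoothings are collected in the appendix.

\subsection*{Synopsis of the paper}
In Section~\ref{sec:pencil} we write down a rational surface $Z$ with $K_Z^2=-2$ and a genus two fibration $f\colon Z\to\P^1$. It has two reducible fibers, each made of five rational curves. In Section~\ref{sec:smoothing} we blow up nodes of these fibers and contract chains inside them. Four choices of chains give the following.

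\begin{theorem}[see Proposition~\ref{prop:X} and Theorem~\ref{thm:smoothing}]
For each $d\in\{1,2,3,4\}$ there is a rational surface $X_d$ with $T$-singularities and a genus two fibration, such that $K_{X_d}$ is ample and $K_{X_d}^2=d$. It admits $\Q$-Gorenstein smoothings, and these are simply connected surfaces with $p_g=0$.
\end{theorem}

Section~\ref{sec:cones} studies the fiber class $F$ on a very general smoothing. Every curve orthogonal to $F$ specializes into fibers of $X_d$, and there are too few such curves for the cone to be polyhedral. If a multiple of $F$ moved, then the fibration would deform, and its hyperelliptic involution would act regularly on $X_d$. The blow ups are chosen asymmetrically so that this is impossible. We obtain the main theorem.

\begin{theorem}[$={}$Theorems~\ref{thm:smoothing}, \ref{thm:cone} and \ref{thm:nef}]\label{thm:main}
Let $d\in\{1,2,3,4\}$. The moduli space of surfaces of general type with $p_g=q=0$ and $K^2=d$ has an irreducible component of dimension $10-2d$ whose very general member $S$ has the following properties.
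\begin{enumerate}
\item $S$ is smooth and simply connected, and $K_S$ is ample.
\item $\NE(S)$ is not polyhedral.
\item There is a nef divisor $F$ on $S$ with $F^2=0$, $K_S\cdot F=2$ and $h^0(S,kF)\le1$ for all $k\ge1$. In particular, $F$ is not semiample.
\end{enumerate}
Consequently, the Cox ring of $S$ is not finitely generated.
\end{theorem}

We do not determine whether these components contain the surfaces of \cite{Bar,LP,PPS3,PPS4}, and we do not treat $K^2=5,6,7$.

\section{Construction of a genus two pencil}\label{sec:pencil}

\subsection{The rational surface $Z$}
Let $Q=\P^1\times\P^1$, with affine coordinates $(x,w)$. Bidegree $(a,b)$ means degree $a$ in $x$ and degree $b$ in $w$. Let $\Gamma\subset Q$ be the curve of bidegree $(2,3)$ defined by
\[
H(x,w)=(w-3x)^2-w(w+x)^2.
\]
It contains the image of
\[
\nu\colon\P^1\to Q,\qquad \nu(s)=\Bigl(\frac{s^2(s+1)}{3-s},\ s^2\Bigr).
\]
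The two coordinates of $\nu$ have the coprime degrees $3$ and $2$. Hence $\Gamma$ is irreducible and $\nu$ is its normalization. Near $s=0$ and $s=\infty$, respectively, we have
\[
x=\tfrac13s^2+\tfrac49s^3+\cdots,\qquad x^{-1}=-s^{-2}+4s^{-3}+\cdots.
\]
Thus $\Gamma$ has ordinary cusps at $(0,0)$ and $(\infty,\infty)$, whose tangents are transversal to both rulings. Since $p_a(\Gamma)=2$, it has no other singular point. We record the identities
\begin{equation}\label{eq:H}
\begin{aligned}
H(0,w)&=-w^2(w-1), & H(1,w)&=-(w-1)(w^2+2w+9),\\
(x^{-2}H)(\infty,w)&=-(w-9), & H(-3,w)&=-(w-9)(w^2+2w+9).
\end{aligned}
\end{equation}

Let $\omega,\bar\omega$ be the roots of $w^2+2w+9$. Put $L_c=(w=c)$ and
\[
B=\Gamma+L_1+L_9+L_\omega .
\]
This curve has bidegree $(2,6)$. By \eqref{eq:H}, its singular points are the two cusps and the six nodes
\[
(0,1),\ (1,1);\qquad (-3,9),\ (\infty,9);\qquad (1,\omega),\ (-3,\omega).
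\]
Let $\psi\colon\widetilde Z\to Q$ be the minimal resolution of the double cover branched along $B$, and let $\iota$ be the covering involution. We name the exceptional $(-2)$-curves as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
(0,1)&(1,1)&(-3,9)&(\infty,9)&(1,\omega)&(-3,\omega)&(0,0)&(\infty,\infty)\\ \hline
N_0&N_1&N_{-3}&N_\infty&\Theta&\Theta'&\Theta_1,\Theta_2&\Theta_1',\Theta_2'
\end{array}
\]
Put $N=N_0+N_1+N_{-3}+N_\infty$, $\xi=\psi^*\cO(1,0)$ and $\Phi=\psi^*\cO(0,1)$. Then
\[
K_{\widetilde Z}\sim\Phi-\xi,\qquad \xi\cdot\Phi=2,\qquad K_{\widetilde Z}^2=-4.
\]
A general fiber of $w\colon\widetilde Z\to\P^1$ is a double cover of $\P^1$ with two branch points, so $\widetilde Z$ is rational. For $c=1,9,\omega$, let $M_c$ be the ramification curve over $L_c$. The corresponding fibers of $w$ are
\begin{equation}\label{eq:M}
2M_1+N_0+N_1,\qquad 2M_9+N_{-3}+N_\infty,\qquad 2M_\omega+\Theta+\Theta',
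\end{equation}
and each $M_c$ is a $(-1)$-curve.

Let $\widetilde Z\to Z$ be the contraction of $M_1$ and $M_9$. Then $K_Z^2=-2$ and $\rho(Z)=12$. The involution $\iota$, the morphism $w$ and its nef fiber class $\Phi$ descend to $Z$. Consider the rational function
\[
t=\frac{x(x-1)(w-9)}{(x+3)(w-1)}.
\]
Along $\nu$ we have $(3-s)(x-1)=(s-1)(s^2+2s+3)$ and $(3-s)(x+3)=(s+3)(s^2-2s+3)$. Therefore
\begin{equation}\label{eq:tnu}
t\circ\nu=-\frac{s^2(s^2+2s+3)}{s^2-2s+3}.
\end{equation}

\begin{proposition}\label{prop:Z}
The function $t$ defines a genus two fibration $f\colon Z\to\P^1$. Let $F$ be its fiber class and $F_c$ its fiber over $c$.
\begin{enumerate}
\item $F_0=\Theta+U+V+\Theta_1+\Theta_2$ is a nodal curve with smooth rational components, and $U^2=V^2=-3$. The curve $U$ meets $\Theta$ in two points and $V$ in one point, the curves $V,\Theta_1,\Theta_2$ form a triangle, and there are no other intersections. The fiber $F_\infty=\Theta'+U'+V'+\Theta_1'+\Theta_2'$ has the same shape.
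\item $2K_Z+F\sim\Phi$ and $\Phi\cdot F=4$.
\item For $c\ne0,\infty$, the fiber $F_c$ is reduced and irreducible.
\item The involution $\iota$ induces the hyperelliptic involution on each smooth fiber. It exchanges $\Theta_1$ with $\Theta_2$, and it exchanges the two points of $U\cap\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $U,V,U',V'$ be the proper transforms of the lines $x=1,0,-3,\infty$, respectively. By \eqref{eq:H}, the double cover restricts over the first two lines to
\[
z^2=-(w-1)^2(w-\omega)^2(w-\bar\omega)(w-9),\qquad z^2=-w^2(w-1)^2(w-\omega)(w-9).
\]
The normalizations of these curves are irreducible and rational. At each node of $B$ that lies on one of the two lines, the line is transversal to both branches. So its proper transform meets the $(-2)$-curve over the node transversally in two points, which are exchanged by $\iota$.

Over the cusp $(0,0)$, the double cover has an $A_2$-singularity. Its tangent cone is a pair of planes exchanged by $\iota$, which meet in a line lying over the cuspidal tangent. The curves $\Theta_1,\Theta_2$ are the projectivizations of these planes. Since $x=0$ is not the cuspidal tangent, $V$ meets each $\Theta_i$ once, transversally and away from $\Theta_1\cap\Theta_2$. It follows that $U$ and $V$ are smooth, and that
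\[
\psi^*(x=1)=U+\Theta+N_1,\qquad \psi^*(x=0)=V+\Theta_1+\Theta_2+N_0.
\]
The same argument applies to $U'$ and $V'$. Together with \eqref{eq:M}, this shows that the divisor of $t$ on $\widetilde Z$ is
\[
(\Theta+U+V+\Theta_1+\Theta_2+2M_9)-(\Theta'+U'+V'+\Theta_1'+\Theta_2'+2M_1).
\]
The two parts are disjoint, so $t$ is a morphism, and it descends to $Z$. The curve $M_9$ meets $U$ and $V$ transversally, at two different points, and likewise $M_1$ meets $U'$ and $V'$. Contracting $M_9$ and $M_1$ gives the stated configurations. The self-intersections follow from $F\cdot U=F\cdot V=0$. Since $F_0$ is connected, reduced and of arithmetic genus two, $f$ is a genus two fibration.

(b) The pull backs of $F$ and $2K_Z$ to $\widetilde Z$ are
\begin{equation}\label{eq:classes}
2\xi+\Phi-N\qquad\text{and}\qquad 2K_{\widetilde Z}-2M_1-2M_9\sim N-2\xi .
\end{equation}
Both assertions follow.

(c) For $c\neq0,\infty$, the curve $x(x-1)(w-9)=c(x+3)(w-1)$ is a section of the projection $x\colon Q\to\P^1$. The only singular points of $B$ on it are the four nodes on $L_1\cup L_9$. Blow up these four points. Then $F_c$ is the double cover of the proper transform of this section, branched along its intersection with the proper transform of $B$. By \eqref{eq:tnu}, the part of the branch divisor coming from $\Gamma$ is given by
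\[
s^4+2s^3+(3+c)s^2-2cs+3c=0,
\]
and it is disjoint from the rest of the branch divisor. If this quartic were a square $(s^2+s+e)^2$, we would have $1+2e=3+c$, $e=-c$ and $e^2=3c$. These equations have no common solution. Hence some branch point has odd multiplicity, and $F_c$ is reduced and irreducible.

(d) The quotient of $F_c$ by $\iota$ is the rational curve considered in (c). The other assertions were proved in (a).
\end{proof}

\subsection{Vanishing of the obstruction space}
Put $D=F_0+F_\infty$.

\begin{lemma}\label{lem:obstruction}
We have $H^2(Z,\cT_Z(-\log D))=0$.
\end{lemma}

\begin{proof}
By Serre duality, we must show that every $\alpha\in H^0(\Omega^1_Z(\log D)\otimes K_Z)$ is zero. The form $dt/t$ is a section of $\Omega_Z^1(\log D)$. Its zeros are isolated, because all fibers of $f$ are reduced. Put
\[
u=\alpha\wedge\frac{dt}{t}\in H^0(Z,2K_Z+2F).
\]
It is enough to prove that $u=0$. Indeed, $\alpha$ is then the product of $dt/t$ with a rational section of $K_Z$ that is regular outside a finite set, and $H^0(K_Z)=0$.

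By \eqref{eq:classes}, $u$ is a section of $2\xi+2\Phi-N$ on $\widetilde Z$. We have $\psi_*\cO_{\widetilde Z}=\cO\oplus\cO(-1,-3)$ and $H^0(Q,\cO(1,-1))=0$. So we may regard $u$ as a form of bidegree $(2,2)$ on $Q$ vanishing at the four nodes of $B$ on $L_1\cup L_9$. These nodes are the points $\nu(\pm1)$, $\nu(\pm3)$.

By its definition, $u$ vanishes at every critical point of $f$ outside $D$. Let $p$ be a smooth point of $B$ with $t(p)\ne0,\infty$, at which $t|_B$ is critical. Near the point over $p$ there are coordinates $(y,z)$, where $y$ is a coordinate along $B$ and $z^2$ is an equation of $B$. Since $t$ is a function of $y$ and $z^2$, this point is critical for $f$. Hence $u(p)=0$.

We apply this first to $\Gamma$. From \eqref{eq:tnu},
\[
(t\circ\nu)'=-\frac{2s\,g(s)}{(s^2-2s+3)^2},\qquad g(s)=s^4-2s^3+2s^2+6s+9.
\]
Writing $g=s^2(v^2-2v+8)$ with $v=s-3/s$, one sees that $g$ has four distinct roots. None of them is $0,\pm1,\pm3$. None of them is a root of
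\[
s^4+2s^2+9=(s^2+2s+3)(s^2-2s+3),
\]
since $g\equiv 4s\mp12$ modulo $s^2\pm2s+3$. So the roots of $g$ give four points $p$ as above. The polynomial $(3-s)^2u(\nu(s))$ has degree at most $10$, and therefore
\[
(3-s)^2u(\nu(s))=(s^2-1)(s^2-9)\,g(s)\,(r_2s^2+r_1s+r_0)
\]
for some constants $r_i$. The differential of $\nu$ vanishes at the two cusps. Thus $u\circ\nu$ has no linear term in $s$ at $0$, and $(x^{-2}w^{-2}u)\circ\nu$ has no linear term in $s^{-1}$ at $\infty$. These conditions read
\[
3r_1+4r_0=0,\qquad r_1=4r_2,
\]
so the last factor is $r_2(s^2+4s-3)$. On the other hand, along $\nu$,
\begin{align*}
(3-s)^2(x^2+10x-3)&=s^6+2s^5-9s^4+20s^3+27s^2+18s-27\\
&=g(s)(s^2+4s-3).
\end{align*}
No nonzero form of bidegree $(2,2)$ vanishes on $\Gamma$. We conclude that
\[
u=r_2(w-1)(w-9)(x^2+10x-3).
\]

Finally, $t|_{L_\omega}$ is critical at the roots of $x^2+6x-3$. These are smooth points of $B$ with $t\neq0,\infty$, so $u$ vanishes there. The value of $u$ at such a point is $4r_2(\omega-1)(\omega-9)x$, with $x\ne0$. Hence $r_2=0$.
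\end{proof}

\section{Construction of simply connected surfaces with $p_g=0$}\label{sec:smoothing}

\subsection{The singular surfaces $X_d$}
Fix $d\in\{1,2,3,4\}$. We define a sequence of blow ups $\beta\colon Y\to Z$ and a divisor $\Delta\subset Y$, which is a disjoint union of chains.

Over $0$ the construction does not depend on $d$. Blow up one of the two points of $\Theta\cap U$, with exceptional curve $E_1$. Blow up $V\cap\Theta_2$, with exceptional curve $R$. Then blow up $R\cap V$, with exceptional curve $E_2$. We get the chain
\begin{equation}\label{eq:chain}
\Delta_0=(\Theta,U,V,\Theta_1,\Theta_2,R)=[3,4,5,2,3,2].
\end{equation}
The $(-1)$-curve $E_1$ joins $\Theta$ to $U$, and the $(-1)$-curve $E_2$ joins $R$ to $V$. In the fiber $\beta^*F_0$, the curves $R,E_1,E_2$ have multiplicities $2,2,3$, and the others have multiplicity one.

Over $\infty$ we choose $\Delta_\infty$ as follows.
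\begin{itemize}[leftmargin=45pt]
\item[$d=1$:] Do not blow up. Take the chains $(\Theta')=[2]$ and $(\Theta_1',\Theta_2')=[2,2]$.
\item[$d=2$:] Do not blow up. Take $(U',V')=[3,3]$.
\item[$d=3$:] Blow up one point of $\Theta'\cap U'$, with exceptional curve $R'$. Then blow up $R'\cap U'$, with exceptional curve $E'$. Take $(R',\Theta',U',V')=[2,3,5,3]$.
\item[$d=4$:] Repeat the construction made over $0$.
\end{itemize}
Put $\Delta=\Delta_0+\Delta_\infty$, and let $\pi\colon Y\to X=X_d$ be the contraction of $\Delta$. The surface $X$ is projective by Artin's criterion \cite{Art}, and $\pi$ is its minimal resolution. Since $\Delta$ lies in fibers, $f$ induces a fibration $X\to\P^1$. We again call it $f$, and we write $F$ for its fiber class.

Write $\pi^*K_X\equiv K_Y+\sum_{C\subset\Delta}(1-a(C))C$. On a chain $[b_1,\dots,b_r]$, the numbers $a_i$ are determined by $b_ia_i=a_{i-1}+a_{i+1}$ and $a_0=a_{r+1}=1$. The chain contributes $\sum(1-a_i)(b_i-2)$ to $K_X^2-K_Y^2$. On Du Val chains all $a_i$ are equal to $1$. For the other chains we have the following table.
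\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{chain}&\text{singularity}&(a_i)&\text{contribution}\\ \hline
{[3,4,5,2,3,2]}&\frac1{19^2}(1,19\cdot7-1)&\frac1{19}(7,2,1,3,5,12)&6\\
{[2,3,5,3]}&\frac1{8^2}(1,8\cdot5-1)&\frac18(5,2,1,3)&4\\
{[3,3]}&\frac18(1,3)&\frac12(1,1)&1
\end{array}
\]
In particular, all singularities of $X$ are $T$-singularities.

\begin{proposition}\label{prop:X}
The surface $X=X_d$ has the following properties.
\begin{enumerate}
\item $H^1(\cO_X)=H^2(\cO_X)=0$ and $K_X^2=d$.
\item $K_X$ is ample.
\item $H^2(Y,\cT_Y(-\log\Delta))=0$.
\item The birational involution of $X$ induced by $\iota$ is not an automorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The vanishings hold because $Y$ is rational and $X$ has rational singularities. We start from $K_Z^2=-2$. The operations over $0$ change $K^2$ by $-3+6=3$. For $d=1,2,3,4$, those over $\infty$ change it by $0$, $1$, $-2+4$ and $-3+6$, respectively.

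(b) Let $D_Y$ be the reduced total transform of $D$. Every center of $\beta$ is a node of the reduced total transform of $D$ at that stage. Hence
\begin{equation}\label{eq:log}
\Omega^1_Y(\log D_Y)=\beta^*\Omega_Z^1(\log D).
\end{equation}
By Proposition~\ref{prop:Z}(b), we get $K_Y+D_Y\equiv\beta^*(\frac12\Phi+\frac32F)$. Put $a(C)=1$ for the components of $D_Y$ outside $\Delta$. Then
\[
\pi^*K_X\equiv\tfrac12\beta^*\Phi+A,\qquad A=\tfrac12\beta^*F_0+\beta^*F_\infty-\sum_{C\subset D_Y}a(C)\,C.
\]
The coefficients of $A$ over $\infty$ are nonnegative, as $a(C)\le1$. By the table, its coefficients over $0$ are positive, except that the coefficient of $E_1$ is zero. So $A$ is effective.

Let $C$ be an irreducible curve not contained in $D_Y$. Then $\pi^*K_X\cdot C\ge0$. Suppose that equality holds, so that $\beta^*\Phi\cdot C=A\cdot C=0$. By Proposition~\ref{prop:Z}(b) and (c), $C$ is not contained in a fiber of $f$. It therefore meets $\beta^*F_0$, and it can do so only on $E_1$. Hence $\beta(C)$ passes through a point of $U\cap\Theta$. Since $w$ is constant on $\beta(C)$, it follows from \eqref{eq:M} that $\beta(C)=M_\omega$. But $\iota$ fixes $M_\omega$ pointwise and exchanges the two points of $U\cap\Theta$. This is a contradiction.

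It remains to consider the components of $D_Y$ outside $\Delta$. Their degrees against $\pi^*K_X$ are computed from the table. Over $0$, the curves $E_1$ and $E_2$ have degrees $\frac{10}{19}$ and $\frac6{19}$. For $d=4$ the same values occur over $\infty$. In the other cases the degrees are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
d&1&2&3\\ \hline
\text{curves}&U',\,V'&\Theta',\,\Theta_1',\,\Theta_2'&E',\,\Theta_1',\,\Theta_2'\\
\text{degrees}&1,\ 1&1,\ \frac12,\ \frac12&\frac14,\ \frac58,\ \frac58
\end{array}
\]
Thus $K_X$ is positive on every curve. Since $K_X^2>0$, it is ample by the Nakai--Moishezon criterion.

(c) By \eqref{eq:log} and Lemma~\ref{lem:obstruction}, $H^2(\cT_Y(-\log D_Y))=0$. The cokernel of the inclusion $\cT_Y(-\log D_Y)\subset\cT_Y(-\log\Delta)$ is supported on a curve, so the induced map on $H^2$ is surjective.

(d) An automorphism of $X$ lifts to the minimal resolution $Y$. By Proposition~\ref{prop:Z}(d), the lift of $\iota$ would exchange $\Theta_1$ and $\Theta_2$. By \eqref{eq:chain}, these curves have self-intersections $-2$ and $-3$ on $Y$.
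\end{proof}

\subsection{The fundamental group}
Let $Y^\circ$ be the complement in $Y$ of the chains of $\Delta$ that are not Du Val.

\begin{proposition}\label{prop:pi1}
The group $G=\pi_1(Y^\circ)$ is trivial.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\DD^*$ be a small punctured disc around $0\in\P^1$. We claim that $\pi_1(f^{-1}(\DD^*))\to G$ is surjective. Let $\Sigma\subset\C$ be the set of finite critical values of $f$. The set $f^{-1}(\C\setminus\Sigma)$ is Zariski open in $Y^\circ$, so its fundamental group surjects onto $G$. That group is generated by the fundamental group of a fiber over $\DD^*$, together with arbitrary lifts of standard loops around the points of $\Sigma$. The loop around $0$ lifts to $f^{-1}(\DD^*)$. For $c\in\Sigma\setminus\{0\}$ the fiber $F_c$ is reduced, so the loop around $c$ lifts to a meridian of $F_c$. This meridian is trivial in $G$, and the claim follows.

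\smallskip
\textbf{Step 2.} The link of $\Delta_0$ is a lens space. Its fundamental group is cyclic of order $19^2$, generated by the meridian $\mu$ of $\Theta$. By Mumford's relations \cite{Mum}, the meridians of the six curves in \eqref{eq:chain} are
\[
\mu,\quad\mu^3,\quad\mu^{11},\quad\mu^{52},\quad\mu^{93},\quad\mu^{227}.
\]
Let $W\subset Y$ be the union of a regular neighborhood of $\Delta_0$ and thin tubular neighborhoods of $E_1$ and $E_2$. It is a neighborhood of the whole fiber over $0$. By Step~1, $\pi_1(W\setminus\Delta_0)$ surjects onto $G$.

Up to homotopy, $W\setminus\Delta_0$ is obtained from the link by attaching two cylinders, coming from $E_1$ and $E_2$, along meridians. Hence $G$ is generated by the image of $\mu$, which we also call $\mu$, and two elements $\gamma_1,\gamma_2$ such that
\begin{equation}\label{eq:relations}
\gamma_1\mu\gamma_1^{-1}=\mu^{-3},\qquad \gamma_2\mu^{227}\gamma_2^{-1}=\mu^{-11}.
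\end{equation}
All these exponents are prime to $19$. So $\gamma_1$ and $\gamma_2$ normalize $\langle\mu\rangle$, and this cyclic $19$-group is normal in $G$. The first relation gives $\mu^4=1$ in the abelianization of $G$. Therefore $\mu$ is trivial there.

\smallskip
\textbf{Step 3.} Since $Y$ is simply connected, $G$ is normally generated by the meridians of the removed chains. If $d=1$, this gives $G=\langle\mu\rangle$.

If $d=2$ or $3$, the sphere $\Theta_1'$ meets $\Delta$ transversally in a single point, which lies on the end component $V'$ of $\Delta_\infty$. So the meridian of $V'$ is trivial in $G$. This meridian generates the fundamental group of the link of $\Delta_\infty$, and again $G=\langle\mu\rangle$.

If $d=4$, then Steps 1 and 2 also apply over $\infty$. They give a second normal cyclic $19$-subgroup $\langle\mu'\rangle$, which is trivial in the abelianization, and $G=\langle\mu\rangle\langle\mu'\rangle$.

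In every case $G$ is a finite $19$-group with trivial abelianization. Hence $G=1$.
\end{proof}

\begin{theorem}\label{thm:smoothing}
There is a projective $\Q$-Gorenstein family $\cX\to T$ over a smooth irreducible variety, with $\cX_0=X_d$, whose general fiber is a smooth simply connected surface with ample canonical class, $p_g=q=0$ and $K^2=d$. The smooth fibers are dense in an irreducible component of the moduli space, of dimension $10-2d$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:X}(a)--(c), Proposition~\ref{prop:review} applies to $X_d$. Its part (a) provides the family. By its part (b) and Proposition~\ref{prop:pi1}, the smooth fibers are simply connected.
\end{proof}

\section{Curves and nef divisors on the very general fiber}\label{sec:cones}

\subsection{The cone of curves}
We keep the notation $X=X_d$.

\begin{lemma}\label{lem:Lambda}
There is a Cartier divisor $\Lambda$ on $X$ with $\Lambda^2<0$ that has degree zero on every component of every fiber of $f$.
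\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Z}, the components of the fibers of $Z\to\P^1$ span a subspace of $\Pic Z\otimes\Q$ of dimension $1+4+4=9$. Since $\rho(Z)=12$, its orthogonal complement contains an integral class $\Lambda_Z$ that is not proportional to $F$. As $\Lambda_Z\cdot F=0$, the Hodge index theorem gives $\Lambda_Z^2<0$. The class $\beta^*\Lambda_Z$ has degree zero on all components of fibers in $Y$, including those of $\Delta$. The singularities of $X$ are rational, so it descends to a Cartier divisor on $X$ \cite[Theorem~12.1]{Lip}.
\end{proof}

Let $\cX\to T$ be the family of Theorem~\ref{thm:smoothing}. By Proposition~\ref{prop:review}(c), after replacing $T$ by an \'etale neighborhood of $0$, the classes $F$ and $\Lambda$ extend to line bundles on $\cX$. We use the same letters for these extensions and for their restrictions to the fibers. On every fiber,
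\begin{equation}\label{eq:numbers}
F^2=0,\qquad K\cdot F=2,\qquad F\cdot\Lambda=0,\qquad\Lambda^2<0.
\end{equation}

\begin{lemma}\label{lem:specialize}
Let $S$ be a very general fiber of $\cX\to T$, and let $C\subset S$ be an irreducible curve. Then $F\cdot C\ge0$. If $F\cdot C=0$, then $\Lambda\cdot C=0$.
\end{lemma}

\begin{proof}
The relative Hilbert scheme of curves has countably many irreducible components, each projective over $T$. Take $S$ outside the images of those that do not dominate $T$. Then $C$ belongs to a component that surjects onto $T$. Hence there is an effective $1$-cycle $C_0$ on $X$ with $F\cdot C_0=F\cdot C$ and $\Lambda\cdot C_0=\Lambda\cdot C$. On $X$ we have $F\cdot C_0\ge0$, with equality only if $C_0$ is supported in fibers of $f$. Now apply Lemma~\ref{lem:Lambda}.
\end{proof}

The next argument is the one behind the criteria of \cite[\S2]{CLTU} and \cite{FPP}, with Lemma~\ref{lem:specialize} in place of a fibration on $S$.

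\begin{theorem}\label{thm:cone}
For a very general fiber $S$ of $\cX\to T$, the cone $\NE(S)$ is not polyhedral.
\end{theorem}

\begin{proof}
Suppose that $\NE(S)$ is spanned by finitely many extremal classes $e_1,\dots,e_m$. By Lemma~\ref{lem:specialize}, $F\cdot e_i\ge0$ for all $i$.

Assume that $F\cdot e_i=0$. By the Hodge index theorem, either $e_i$ is proportional to $F$, or $e_i^2<0$. In the second case $e_i$ is proportional to the class of an irreducible curve \cite[Lemma~1.22]{KM}. By \eqref{eq:numbers} and Lemma~\ref{lem:specialize}, we have $\Lambda\cdot e_i=0$ in both cases.

It follows that $F+\varepsilon\Lambda$ is nonnegative on every $e_i$ for small $\varepsilon>0$, so it is nef. But $(F+\varepsilon\Lambda)^2=\varepsilon^2\Lambda^2<0$, a contradiction.
\end{proof}

\subsection{Failure of semiampleness}

\begin{theorem}\label{thm:nef}
For a very general fiber $S$ of $\cX\to T$, the divisor $F$ is nef and $h^0(S,kF)\le1$ for all $k\ge1$. In particular, $F$ is not semiample.
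\end{theorem}

\begin{proof}
Nefness was proved in Lemma~\ref{lem:specialize}. Since $K_S\cdot F=2$, no multiple of $F$ is trivial, so the last assertion follows from the bound on $h^0$. For each $k$, the locus in $T$ where $h^0(kF)\ge2$ is closed. It suffices to prove that this locus is not all of $T$.

Suppose that it is, for some $k$. Pull the family back to a small disc $\DD$ centered at $0$, over which all other fibers are smooth. Denote the result by $\varphi\colon\cX_\DD\to\DD$. We will shrink $\DD$ when necessary.

\smallskip
\textbf{Step 1.} We show that $f$ extends to $\cX_\DD$. The sheaf $\varphi_*\cO(kF)$ is locally free of rank at least two, and its fiber at $0$ injects into
\[
H^0(X,kF)=f^*H^0(\P^1,\cO(k)).
\]
So the restrictions of global sections give a linear series of positive dimension on $\P^1$. For general $b\in\P^1$, some member of this series has a simple zero at $b$. Let $\sigma$ be a section of $kF$ on $\cX_\DD$ that restricts to this member.

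The fiber $F_b$ is smooth and avoids the singular points of $X$. It is a reduced connected component of the zero scheme of $\sigma|_X$. Hence the zero scheme of $\sigma$ is smooth over $\DD$ along $F_b$. After shrinking $\DD$, it has a connected component $\mathcal D_b$ that is smooth and proper over $\DD$, with central fiber $F_b$.

Do this for two different general points $b,b'$. After shrinking $\DD$ again, the Cartier divisors $\mathcal D_b$ and $\mathcal D_{b'}$ are disjoint. Their restrictions to $X$ are linearly equivalent, so $\mathcal D_b\sim\mathcal D_{b'}$ by Proposition~\ref{prop:review}(d). They span a base point free pencil. With a suitable coordinate on $\P^1$, it gives a morphism
\[
\tilde f\colon\cX_\DD\to\P^1\times\DD
\]
that restricts to $f$ on $X$.

\smallskip
\textbf{Step 2.} The general fiber of $\tilde f$ is a smooth curve of genus two. The relative canonical map of $\tilde f$ has degree two, so it defines a bimeromorphic involution $\tilde\iota$ of $\cX_\DD$ over $\P^1\times\DD$. This involution is holomorphic along the smooth fibers of $\tilde f$, and it is the hyperelliptic involution on each of them.

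By Proposition~\ref{prop:review}(d), $\cX_\DD$ has terminal singularities and $K_{\cX_\DD}$ is $\varphi$-ample. The first property implies that $\tilde\iota$ acts on the algebra $\bigoplus_{m\ge0}\varphi_*\cO(mK_{\cX_\DD})$. The second implies that $\cX_\DD$ is the relative $\operatorname{Proj}$ of this algebra. Hence $\tilde\iota$ is an automorphism of $\cX_\DD$.

Its restriction to $X$ is an automorphism. By Proposition~\ref{prop:Z}(d), this restriction agrees with $\iota$ on the general fiber of $f$. This contradicts Proposition~\ref{prop:X}(d).
\end{proof}

Theorems~\ref{thm:smoothing}, \ref{thm:cone} and \ref{thm:nef}, together with the criterion \eqref{eq:MDS}, prove Theorem~\ref{thm:main}.

\begin{remark}
Xiao \cite{Xiao} proved that a minimal surface of general type with $p_g=q=0$ and a genus two fibration has $K^2\le2$. The surfaces $X_3$ and $X_4$ show that this bound does not extend to $\Q$-Gorenstein smoothable surfaces with $T$-singularities and ample canonical class.
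\end{remark}

\section{Appendix}

\subsection{Standard facts on $\Q$-Gorenstein smoothings}
We state the known results used above.

\begin{proposition}\label{prop:review}
Let $X$ be a normal projective surface with $T$-singularities, such that $K_X$ is ample and $H^1(\cO_X)=H^2(\cO_X)=0$. Let $Y\to X$ be the minimal resolution, with reduced exceptional divisor $\Delta$. Assume that $H^2(Y,\cT_Y(-\log\Delta))=0$.
\begin{enumerate}
\item There is a versal projective $\Q$-Gorenstein deformation $\cX\to T$ of $X=\cX_0$ over a smooth irreducible variety, with relatively ample canonical class and smooth general fiber. The smooth fibers have $p_g=q=0$ and $K^2=K_X^2$. They are dense in an irreducible component of the moduli space of dimension $10-2K_X^2$.
\item The fundamental group of a smooth fiber is a quotient of $\pi_1(Y^\circ)$, where $Y^\circ\subset Y$ is the complement of the exceptional curves over the points that are not Du Val.
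\item Every line bundle on $X$ extends to $\cX$ over an \'etale neighborhood of $0\in T$.
\item Let $\cX_\DD\to\DD$ be the pull back of the family to a sufficiently small disc centered at $0$, over which all other fibers are smooth. Then $\cX_\DD$ has terminal singularities, $K_{\cX_\DD}$ is relatively ample, and $\Pic\cX_\DD\to\Pic X$ is an isomorphism.
\end{enumerate}
\end{proposition}

For (a), the hypothesis implies $H^2(X,\cT_X)=0$ by \cite[\S2]{LP}. So there are no local-to-global obstructions. Each $T$-singularity has a smooth $\Q$-Gorenstein deformation space that contains smoothings \cite[\S3]{KSB}. For the global deformation space and its relation to the moduli space, see \cite{Hac}.

Part (b) follows from van Kampen's theorem. A smooth fiber is obtained from $X$ by replacing neighborhoods of the singular points with Milnor fibers. The fundamental group of each link surjects onto that of the Milnor fiber \cite[\S5]{LW}, and the Milnor fiber of a Du Val point is simply connected.

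Part (c) holds because the vanishing of $H^1(\cO_X)$ and $H^2(\cO_X)$ makes the relative Picard scheme \'etale over $T$ along its fiber over $0$. For (d), see \cite[\S3]{KSB} and \cite[Lemma~2]{Man}.

\end{document}
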